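\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\Cayley}{Cay}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Irr}{Irr}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}

\begin{document}

\title{The Bridges--Mena theorem over non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bridges and Mena proved that a Cayley multigraph over an abelian group is integral exactly when its generating multiset is a sum of atoms of the boolean algebra of normal subgroups. It is shown that the non-abelian groups with the same property are precisely the groups $Q_8\times A$, where $A$ is abelian of exponent dividing $4^t-2$ for some $t\ge1$. For simple graphs the problem is solved up to finitely many groups of each exponent. If $n$ divides a number of the form $4^t-2$ or $4^t+1$, the property holds for $Q_8\times A$ whenever $A$ is abelian of exponent $n$. For every other $n$ it holds for only finitely many such $A$. The main tool is an existence theorem for functions on $\FF_\ell^d$ with prescribed values whose Fourier coefficients lie on prescribed lines.
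\end{abstract}

\section{Introduction}

All groups in this paper are finite. Let $S$ be a multiset of elements of a group $G$ in which every element has the same multiplicity as its inverse. The \emph{Cayley multigraph} $\Cayley(G,S)$ has vertex set $G$, and the $(x,y)$-entry of its adjacency matrix is the multiplicity of $xy^{-1}$ in $S$. It is \emph{integral\/} if the spectrum of this matrix consists of integers. When $S$ is a set we speak of a \emph{simple} Cayley graph. We allow $1\in S$, which only shifts the spectrum.

Let $\B(G)$ be the boolean algebra of subsets of $G$ generated by the normal subgroups, and let $\C(G)$ consist of the non-negative integer combinations of its atoms.

\begin{theorem}[Bridges, Mena \cite{BM}; DeVos, Krakovski, Mohar, Sheikh Ahmady \cite{DKMS}]
\label{thm:known}
If $S\in\C(G)$, then $\Cayley(G,S)$ is integral. If $G$ is abelian, the converse holds.
\end{theorem}

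The abelian case is from \cite{BM}, and the first assertion for arbitrary groups is from \cite{DKMS}. Let us call $G$ \emph{strongly rigid\/} if the converse holds for all multisets $S$, and \emph{rigid\/} if it holds for all sets $S$. A subgroup always defines an integral graph, namely a disjoint union of cliques, while the members of $\B(G)$ are closed under conjugation. So all subgroups of a rigid group are normal. A non-abelian group with this property is called \emph{hamiltonian}, and the hamiltonian groups are the products $Q_8\times A$, where $Q_8$ is the quaternion group and $A$ is abelian of exponent not divisible by $4$ \cite[Theorem 12.5.4]{Hall}.

The question of how far the converse extends was raised in \cite{DKMS}. That paper gives a character sum criterion for integrality over $Q_8\times A$ (Theorem \ref{thm:criterion} below). It deduces that $Q_8\times C_p$ is rigid for every prime $p\ne3$, that $Q_8\times C_3$ is not rigid, and that $Q_8\times C_5$ is not strongly rigid. The groups $Q_8\times C_p^d$ with $d\ge2$ are left open. Later work has characterized integrality when $S$ is assumed to be closed under conjugation \cite{GS,GLMR}. It has also determined the groups over which \emph{every} Cayley graph is integral \cite{AJ,ABM}, and the analogous groups for integer weights \cite{PD}. See \cite{LZ} for a survey. These results do not decide rigidity in general, since the issue is whether integrality forces $S$ to be closed under conjugation.

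Our first result determines the exact range of the converse in Theorem \ref{thm:known}.

\begin{theorem}
\label{thm:multi}
A group is strongly rigid if and only if it is abelian or has the form $Q_8\times A$, where $A$ is abelian of exponent dividing $4^t-2$ for some $t\ge1$.
\end{theorem}

The condition on $A$ says that the multiplicative order $\ord_p(2)$ is odd for every odd prime $p$ dividing $|A|$. The same list is known to describe the groups whose rational group algebra has no non-zero nilpotent elements \cite{Sehgal}. Both facts rest on the classical criterion for $-1$ to be a sum of two squares in a cyclotomic field.

Simple graphs are considerably harder, and the answer is different. The following is the main result of the paper.

\begin{theorem}
\label{thm:simple}
Let $n$ be a positive integer not divisible by $4$.
\begin{enumerate}
\item[\rm(a)] If $n$ divides $4^t-2$ or $4^t+1$ for some $t\ge1$, then $Q_8\times A$ is rigid for every abelian group $A$ of exponent $n$.
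\item[\rm(b)] Otherwise, $Q_8\times A$ is rigid for only finitely many abelian groups $A$ of exponent $n$.
\end{enumerate}
\end{theorem}

In particular, for an odd prime $p$, the groups $Q_8\times C_p^d$ are rigid for all $d$ if and only if $\ord_p(2)\not\equiv2\pmod4$. We do not determine the finitely many exceptions in (b). They do occur, and Section \ref{sect:special} shows that their number has no bound independent of $n$.

Part (b) calls for functions with values $0,\pm1$ all of whose character sums satisfy a diophantine equation. We obtain them from a general statement. For a prime $\ell$ and a function $F:\FF_\ell^d\to\CC^D$, put $\widehat F(\eta)=\sum_yF(y)\,\omega^{\eta\cdot y}$, where $\omega$ is a fixed primitive $\ell^{\rm th}$ root of unity.

\begin{theorem}
\label{thm:fourier}
Let $\ell$ be a prime, and let $V=-V$ and $\Gamma_0$ be non-empty finite subsets of $\QQ^D\setminus\{0\}$. Suppose that they generate the same $\ZZ[1/\ell]$-module and that
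$$\sum_{v\in V}a_v\,vv^T=\sum_{\gamma\in\Gamma_0}b_\gamma\,\gamma\gamma^T$$
for some positive rationals $a_v,b_\gamma$. Then for some $d$ there is a surjection $F:\FF_\ell^d\to V\cup\{0\}$ such that $F(cy)=F(y)$ for all $c\in\FF_\ell^*$, and every $\widehat F(\eta)$ is a rational multiple of a vector in $\Gamma_0$.
\end{theorem}

Theorems \ref{thm:multi} and \ref{thm:simple}(a) are proved in Section \ref{sect:ham}, Theorem \ref{thm:fourier} in Sections \ref{sect:attain} and \ref{sect:moments}, and Theorem \ref{thm:simple}(b) in Sections \ref{sect:lattices} and \ref{sect:simple}.

\section{Hamiltonian groups}
\label{sect:ham}

Write $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$, and let $S$ be an inverse-closed multiset in $G=Q_8\times A$, where $A$ is abelian. For $q\in Q_8$, let $B_q$ be the multiset $\{a\in A\mid(q,a)\in S\}$. We identify multisets with integer functions on $A$ and with elements of the group ring, and we extend characters linearly. For $q\in\{i,j,k\}$ put
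$$f_q=B_q-B_{-q}.$$
Since $B_{-q}=B_q^{-1}$, we have $f_q(a^{-1})=-f_q(a)$.

\begin{theorem}[\cite{DKMS}]
\label{thm:criterion}
The multigraph $\Cayley(Q_8\times A,S)$ is integral if and only if
\begin{enumerate}
\item[\rm(i)] $B_1,B_{-1}\in\C(A)$;
\item[\rm(ii)] $B_q+B_{-q}\in\C(A)$ for $q\in\{i,j,k\}$;
\item[\rm(iii)] for each $\lambda\in\Irr(A)$ there is $\alpha_\lambda\in\ZZ$ with $\lambda(f_i)^2+\lambda(f_j)^2+\lambda(f_k)^2=-\alpha_\lambda^2$.
\end{enumerate}
\end{theorem}

In (iii) it is enough to have $\alpha_\lambda\in\QQ$, because the left side is an algebraic integer.

\begin{observation}
\label{obs:atoms}
Let $G=Q_8\times A$ be hamiltonian and let $\Cayley(G,S)$ be integral. Then $S\in\C(G)$ if and only if $f_i=f_j=f_k=0$. If $G$ is rigid or strongly rigid, then so is $Q_8\times A'$ for every subgroup $A'$ of $A$.
\end{observation}

\begin{proof}
When all subgroups are normal, the atom $[x]$ containing $x$ is the set of generators of $\langle x\rangle$. As $A$ has no element of order $4$, the atoms of $\B(G)$ are the sets $\{1\}\times[a]$, $\{-1\}\times[a]$ and $\{q,-q\}\times[a]$ with $q\in\{i,j,k\}$. Together with (i) and (ii), this gives the first claim. The second follows because, for $S$ contained in $Q_8\times A'$, the multigraph $\Cayley(G,S)$ consists of disjoint copies of $\Cayley(Q_8\times A',S)$.
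\end{proof}

\begin{theorem}[Fein, Gordon, Smith \cite{FGS}]
\label{thm:FGS}
In a number field $E$, the element $-1$ is a sum of two squares if and only if $E$ is totally imaginary and all of its completions at primes above $2$ have even degree over $\QQ_2$.
\end{theorem}

Throughout, $u\cdot v=\sum u_rv_r$ is the bilinear dot product, with no conjugation.

\begin{lemma}
\label{lem:cross}
Let $E$ be a subfield of a cyclotomic field. If $-1$ is a sum of two squares in $E$, then some $v\in E^3$ satisfies $\overline v=-v$ and $v\cdot v=-1$.
\end{lemma}

\begin{proof}
Choose a non-zero $z\in E^3$ with $z\cdot z=0$, and put $v=(z\times\overline z)/(z\cdot\overline z)$. Then $\overline v=-v$. The identity $(z\times\overline z)\cdot(z\times\overline z)=(z\cdot z)(\overline z\cdot\overline z)-(z\cdot\overline z)^2$ gives $v\cdot v=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
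By Theorem \ref{thm:known} and the discussion after it, we may assume that $G=Q_8\times A$ is hamiltonian.

Suppose that $\ord_p(2)$ is odd for every odd prime $p$ dividing $|A|$. Then $2$ has odd order modulo the odd part $n'$ of the exponent. The characters of $A$ take values in $E=\QQ(\zeta_{n'})$, and by Theorem \ref{thm:FGS}, $-1$ is not a sum of two squares in $E$. A quotient of sums of two squares is again such a sum, so $x_0^2+x_1^2+x_2^2+x_3^2=0$ has only the zero solution in $E$. Hence (iii) forces $\lambda(f_q)=0$ for all $\lambda$ and $q$, and $G$ is strongly rigid by Observation \ref{obs:atoms}.

Now suppose that $\ord_p(2)$ is even for some odd prime $p$ dividing $|A|$. We may assume that $A=C_p$. Take $v=(v_i,v_j,v_k)\in\QQ(\zeta_p)^3$ as in Lemma \ref{lem:cross}. For a suitable positive integer $\alpha$ we have $\alpha v_q=\sum_xg_q(x)\zeta_p^x$, where each $g_q$ is an odd integer function on $\ZZ/p\ZZ$. Put $B_{\pm1}=\emptyset$ and $B_{\pm q}=c\pm g_q$, where $c$ is a large integer constant. Then (i) and (ii) hold. By Galois conjugation, the sum in (iii) equals $-4\alpha^2$ for every non-principal $\lambda$, and it is $0$ for the principal one. The functions $f_q=2g_q$ are not all zero, so $G$ is not strongly rigid.
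\end{proof}

For sets there is an additional obstruction modulo $2$.

\begin{proof}[Proof of Theorem \ref{thm:simple}(a)]
By Theorem \ref{thm:multi}, we may assume that $n$ divides $4^t+1$. Let $S$ be a set with $\Cayley(Q_8\times A,S)$ integral, and fix $\lambda\in\Irr(A)$. For $q\in\{i,j,k\}$ put $b_q=\lambda(B_q)\in\ZZ[\zeta_n]$ and $c_q=b_q+\overline{b_q}$. By (ii), $c_q$ is an integer. Since $\lambda(f_q)=2b_q-c_q$, condition (iii) reads
\begin{equation}
\label{eq:mod8}
\alpha_\lambda^2+c_i^2+c_j^2+c_k^2=-4\sum_q(b_q^2-c_qb_q).
\end{equation}
The left side is thus divisible by $4$, so $\alpha_\lambda,c_i,c_j,c_k$ have the same parity.

Suppose that they are odd, and let $y=b_i+b_j+b_k$. The left side of (\ref{eq:mod8}) is $4$ modulo $8$, so dividing by $4$ gives $y^2+y\equiv1\pmod2$ in $\ZZ[\zeta_n]$. Hence $y^4\equiv y$. Squaring is additive modulo $2$ and $4^t\equiv-1\pmod n$, so
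$$\overline y\equiv y^{4^t}\equiv y\pmod 2.$$
But $y+\overline y=c_i+c_j+c_k$ is odd, a contradiction.

Thus $\lambda(B_q+B_{-q})$ is even for every $\lambda$. As $|A|$ is odd, Fourier inversion shows that all multiplicities in $B_q+B_{-q}$ are even. Since $B_q$ and $B_{-q}$ are sets, they are equal, and Observation \ref{obs:atoms} applies.
\end{proof}

\section{Attainable functions}
\label{sect:attain}

In this section and the next, $\ell$ and $\Gamma_0$ are as in Theorem \ref{thm:fourier}, and $\Gamma$ is the union of the complex lines $\CC\gamma$, $\gamma\in\Gamma_0$. A \emph{space} means $\FF_\ell^d$ for some $d\ge0$, and $\delta$ is the indicator function of its origin. A function $F$ from a space to $\CC^D$ is a \emph{$\Gamma$-function} if all values of $\widehat F$ lie in $\Gamma$. This property is preserved under multiplication by a constant, and by $\omega^a$ with $a$ affine.

Let $X,Y$ be spaces. A function $\Phi(x;y)$ from $X\times Y$ to $\CC^D$ is \emph{admissible} if $\Phi(\,\cdot\,;y)$ is a $\Gamma$-function for every $y$. A function $g:Y\to\CC^D$ is \emph{attainable} if, for some $X$, there is an admissible function of the form
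\begin{equation}
\label{eq:attain}
\Phi(x;y)=\omega^{a_x(y)}g(y+t_x),
\end{equation}
where $a_x:Y\to\FF_\ell$ is affine and $t_x\in Y$. The dependence of $a_x$ and $t_x$ on $x$ is unrestricted. Taking $X=\{0\}$ shows that every function with values in $\Gamma$ is attainable. Our aim is to pass from such a function to one with values in $V\cup\{0\}$.

The ideas behind this section come from quantum computation. Working up to a translation and an affine phase, and correcting errors of successively lower degree, follows the gate teleportation of Gottesman and Chuang \cite{GC}. Lemma \ref{lem:gadget} plays the role of Speelman's gadget for removing a conditional phase \cite{Speelman}, and its matrix is a simple case of Valiant's construction \cite{Valiant}. The proof of Lemma \ref{lem:closure}(d) uses Bennett's method of erasing an input \cite{Bennett}. No result from these papers is assumed.

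\begin{lemma}
\label{lem:gadget}
Let $F$ be a $\Gamma$-function on $X$. Let $M(x)$ be a $\kappa\times\kappa$ matrix whose entries are affine functions on $X$ and which is invertible for every $x$. Then, for all $u,u'\in\FF_\ell^\kappa$,
$$(x,r,r')\mapsto F(x)\,\omega^{(r+u)^TM(x)^{-1}(r'+u')}$$
is a $\Gamma$-function on $X\times\FF_\ell^\kappa\times\FF_\ell^\kappa$.
\end{lemma}

\begin{proof}
Summing first over $r$, we find
$$\sum_{r,r'}\omega^{(r+u)^TM(x)^{-1}(r'+u')+\rho\cdot r+\rho'\cdot r'}
=\ell^\kappa\,\omega^{-\rho\cdot u-\rho'\cdot u'-\rho'\cdot M(x)\rho}.$$
For fixed $\rho,\rho'$ the last exponent is affine in $x$. So every Fourier coefficient of the new function is a multiple of a Fourier coefficient of $F$.
\end{proof}

\begin{lemma}
\label{lem:phase}
Let $\Phi(x;y)$ be admissible and let $f:X\times Y\to\FF_\ell$ be arbitrary. Then there are a space $R$ and affine functions $a_{x,r}$ on $Y$ $(x\in X,\ r\in R)$ such that
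$$\Phi'(x,r;y)=\omega^{f(x,y)+a_{x,r}(y)}\,\Phi(x;y)$$
is admissible.
\end{lemma}

\begin{proof}
Represent $f$ by a polynomial and use induction on its degree $e$ in the variables $y$. If $e\le1$, take $R=\{0\}$ and $a_{x,0}=-f(x,\cdot)$.

Let $e\ge2$. A term of $f$ of degree $e$ in $y$ can be written as
\begin{equation}
\label{eq:term}
c_1(x)\cdots c_{\kappa-1}(x)\,P(y)\,P'(y),
\end{equation}
where the $c_j$ are affine, and $P,P'$ are monomials of degrees $e-1$ and $1$. Let $M(x)$ have ones on the diagonal, $-c_j(x)$ in position $(j,j+1)$, and zeros elsewhere. The $(1,\kappa)$-entry of $M(x)^{-1}$ is $c_1(x)\cdots c_{\kappa-1}(x)$. For each $y$, apply Lemma \ref{lem:gadget} to $\Phi(\,\cdot\,;y)$ with
$$u=(P(y),0,\dots,0),\qquad u'=(0,\dots,0,P'(y)).$$
The result is admissible. The exponent introduced is (\ref{eq:term}) plus terms of degree less than $e$ in $y$.

Do this in turn for every term of degree $e$, using new variables each time. We obtain an admissible function $\omega^{f(x,y)-f_1(x,r,y)}\Phi(x;y)$, where $r$ collects the new variables and $f_1$ has degree less than $e$ in $y$. Now apply the induction hypothesis to this function and $f_1$.
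\end{proof}

We shall also use the following way of moving a variable across the semicolon.

\begin{observation}
\label{obs:move}
If $\Phi(x;y,z)$ is admissible, then so is $\Phi'(x,r;y)=\sum_z\Phi(x;y,z)\,\omega^{r\cdot z}$.
\end{observation}

\begin{proof}
The Fourier coefficient of $\Phi'(\,\cdot\,,\cdot\,;y)$ at $(\xi,\rho)$ is a multiple of that of $\Phi(\,\cdot\,;y,-\rho)$ at $\xi$.
\end{proof}

\begin{lemma}
\label{lem:closure}
If $g:Y\to\CC^D$ is attainable, then so are the following functions:
\begin{enumerate}
\item[\rm(a)] $g(y)\varphi(z)$, for any complex function $\varphi$ on a space $Z$;
\item[\rm(b)] $\omega^{f(y)}g(y)$, for any $f:Y\to\FF_\ell$;
\item[\rm(c)] the partial transform $\widetilde g(y_1,\eta)=\sum_{y_2}g(y_1,y_2)\,\omega^{\eta\cdot y_2}$, when $Y=Y_1\times Y_2$;
\item[\rm(d)] any function $g'$ on a space $Y'$ having the same multiset of non-zero values as $g$.
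\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be as in (\ref{eq:attain}). For (a), use $\Phi(x;y)\varphi(z)$. For (b), apply Lemma \ref{lem:phase} to $(x,y)\mapsto f(y+t_x)$.

For (c), write $a_x(y_1,y_2)=a'(y_1)+b\cdot y_2$ and $t_x=(t_1,t_2)$, suppressing the dependence on $x$. The function $\Phi(x;y_1,y_2)\omega^{\eta\cdot y_2}$ of $(x;y_1,y_2,\eta)$ is admissible. Applying Observation \ref{obs:move} to the variable $y_2$ gives the admissible function
$$\Phi'(x,r;y_1,\eta)=\omega^{a'(y_1)-(\eta+r+b)\cdot t_2}\;\widetilde g(y_1+t_1,\eta+r+b),$$
which has the required form.

For (d) we make two remarks. First, if $g(y_1,y_2)$ is attainable, then so is $g(y_1,y_2-\psi(y_1))$ for any map $\psi:Y_1\to Y_2$. Indeed, its partial transform $\omega^{\eta\cdot\psi(y_1)}\widetilde g(y_1,\eta)$ is attainable by (b) and (c), and three further partial transforms recover the function up to a scalar. Second, if $h(y)\delta(z)$ is attainable, then so is $h$. This follows from Observation \ref{obs:move}, in which only one value of $z$ contributes for each $x$.

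Now let $\pi$ be a permutation of $Y$. By (a) and the two remarks, the functions
$$g(y)\delta(z),\qquad g(y)\delta(z-\pi y)=g(\pi^{-1}z)\delta(y-\pi^{-1}z),\qquad g(\pi^{-1}z)\delta(y),\qquad g(\pi^{-1}z)$$
are attainable in turn. So attainability is invariant under permutations of the domain. Finally, $g(y)\delta(y')$ and $\delta(y)g'(y')$ differ by a permutation of $Y\times Y'$.
\end{proof}

\begin{lemma}
\label{lem:extract}
If there is an attainable function whose set of non-zero values is $V$, then the conclusion of Theorem \ref{thm:fourier} holds.
\end{lemma}

\begin{proof}
Let $g:Y\to V\cup\{0\}$ be such a function. By Lemma \ref{lem:closure}(c), some function $\omega^{a_x(y)}\widehat g(y+t_x)$ is admissible. Apply Observation \ref{obs:move} to the whole variable $y$ and divide by $|Y|$. This gives a $\Gamma$-function whose value at $(x,r)$ is a power of $\omega$ times $g(-r-b_x)$, where $b_x$ is the linear part of $a_x$. Writing $z=(x,r)$, we thus have a $\Gamma$-function
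$$F_1(z)=\omega^{\theta(z)}g_1(z),$$
where $g_1$ has the same set of values as $g$.

To remove the phases, let $\epsilon(w)=\delta(w)-\delta(w-1)$ for $w\in\FF_\ell$, and put $F_2(z,w)=\epsilon(w-\theta(z))g_1(z)$. The set of non-zero values of $F_2$ is $V$, and
$$\widehat{F_2}(\xi,\tau)=\widehat\epsilon(\tau)\sum_zg_1(z)\,\omega^{\tau\theta(z)+\xi\cdot z}.$$
This vanishes for $\tau=0$. For $\tau\ne0$ the sum is a Galois conjugate of $\widehat{F_1}(\tau^{-1}\xi)$. The lines of $\Gamma$ are spanned by rational vectors, so $F_2$ is a $\Gamma$-function.

Finally, let $F(c,z,w)=F_2(c^{-1}z,c^{-1}w)$ for $c\in\FF_\ell^*$, and $F(0,z,w)=0$. Then $F$ is invariant under non-zero scalars, its image is $V\cup\{0\}$, and
$$\widehat F(\beta,\xi,\tau)=\sum_{c\ne0}\omega^{c\beta}\widehat{F_2}(c\xi,c\tau)
={\rm Tr}_{\QQ(\omega)/\QQ}\bigl(\omega^\beta\widehat{F_2}(\xi,\tau)\bigr).$$
This is a rational multiple of a vector in $\Gamma_0$.
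\end{proof}

\section{Second moments}
\label{sect:moments}

By Lemma \ref{lem:closure}(d), only the distribution of values matters. We record it by symbols $[u]$, $u\in\QQ^D$, subject to $[-u]=[u]$ and $[0]=0$. A \emph{weighting} is a finite formal sum $\mu=\sum\mu(u)[u]$ with non-negative rational coefficients, and its \emph{second moment\/} is $\sum\mu(u)uu^T$. For $g:Y\to\QQ^D$, let $\wt(g)=\sum_y[g(y)]$.

A weighting is \emph{attainable} if it is a positive multiple of $\wt(g)$ for some attainable $g$. We write $\nu\to\nu'$ if attainability of $\mu+c\nu$ implies that of $\mu+c\nu'$, for every weighting $\mu$ and every rational $c>0$. This relation is transitive and is compatible with sums and positive multiples. We write $\nu\leftrightarrow\nu'$ if it holds in both directions.

\begin{lemma}
\label{lem:local}
If $h:Z\to\QQ^D$ has a rational Fourier transform, then $|Z|\wt(h)\to\wt(\widehat h)$.
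\end{lemma}

\begin{proof}
Suppose that $\nu=\mu+c\wt(h)$ is attainable, as witnessed by $g$. Use Lemma \ref{lem:closure}(a) with a $\{0,\pm1\}$-valued function $\varphi$ taking the values $1$ and $-1$ equally often. In this way we find a positive integer $T$, with $Tc$ and all $T\mu(u)$ integral, and an attainable function taking each non-zero value $u$ exactly $T\nu(u)$ times.

By Lemma \ref{lem:closure}(d), we may rearrange these values on a space $Y_1\times Z$. We do so with $Tc$ rows equal to $h$ and $Tc$ rows equal to $-h$, with $T\mu(u)$ rows equal to $\delta(z)u$ for each non-zero vector $u$, and with all other rows zero. The partial transform in $z$ is attainable, and its weighting is $2T(|Z|\mu+c\wt(\widehat h))$.
\end{proof}

\begin{lemma}
\label{lem:moves}
For all $u,v\in\QQ^D$,
\begin{align}
\ell^2[u]&\leftrightarrow[\ell u],\label{eq:scale}\\
\ell^2[u]+2(\ell-1)[v]&\leftrightarrow(\ell^2-2\ell+2)[u]+(\ell-1)\bigl([u+v]+[u-v]\bigr).\label{eq:par}
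\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem:local} for the constant function $u$ on $\FF_\ell$ gives $\ell^2[u]\to[\ell u]$. Conversely, suppose that $\mu+c[\ell u]$ is attainable. Applying the forward direction to every term of $\mu$ shows that $\ell^{-2}\sum\mu(v)[\ell v]+c[\ell u]$ is attainable. Dividing the corresponding function by $\ell$ shows that $\mu+c\ell^2[u]$ is attainable. This proves (\ref{eq:scale}).

The transform of $\widehat h$ is $z\mapsto|Z|h(-z)$. Hence Lemma \ref{lem:local} for $\widehat h$, together with (\ref{eq:scale}), shows that the arrow in that lemma can be reversed. Now (\ref{eq:par}) follows from (\ref{eq:scale}) by taking $Z=\FF_\ell^2$ and
$$h(z_1,z_2)=\delta(z_1)\delta(z_2)u+\ell^{-1}\bigl(\delta(z_2)-\delta(z_1)\bigr)v,$$
for which $\widehat h(\eta_1,\eta_2)=u+(\delta(\eta_1)-\delta(\eta_2))v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
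Let $L$ be the common $\ZZ[1/\ell]$-module, and let $\mu=\sum a_v[v]$ and $\nu=\sum b_\gamma[\gamma]$. The weighting $\nu$ is attainable, since it is supported in $\Gamma$. By Lemmas \ref{lem:closure}(a) and \ref{lem:extract}, it suffices to show that $\mu$ is attainable.

By a \emph{relation} we mean one of the formal sums
$$[\ell u]-\ell^2[u],\qquad P(u,v)=[u+v]+[u-v]-2[u]-2[v]\qquad(u,v\in L).$$
The \emph{symbols} of a relation are the non-zero symbols displayed in it. The two sides of (\ref{eq:par}) differ by $(\ell-1)P(u,v)$. Hence, by Lemma \ref{lem:moves}, adding a rational multiple $\varepsilon$ of a relation to a weighting preserves attainability if all symbols of the relation have weight at least $2\ell^2|\varepsilon|$.

We claim that $\mu-\nu$ is a rational combination of the $P(u,v)$. A linear functional vanishing on all of them is a function $\varphi:L\to\QQ$ satisfying the parallelogram law. By the usual polarization argument, $\varphi(u+v)-\varphi(u-v)$ is biadditive, so $\varphi$ is the restriction of a rational quadratic form. The functional therefore vanishes on $\mu-\nu$, because the second moments agree. This proves the claim. Let $\Omega_0$ be a finite set containing both supports and all symbols of the relations used in this combination.

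Next we enlarge the supports. If $[u]$ and $[v]$ are in the support of a weighting, a small multiple of (\ref{eq:par}) adds $[u+v]$ and $[u-v]$ to the support, and a small multiple of (\ref{eq:scale}) adds $[u/\ell]$. Such a step removes nothing from the support and does not affect whether the weighting is attainable. Since each of $V$ and $\Gamma_0$ generates $L$, one finite sequence of steps enlarges the support of $\mu$ to contain $\Omega_0$, and another does so for $\nu$. Apply the first sequence and then the second to $\mu$, and the second and then the first to $\nu$. The resulting weightings $\mu'$ and $\nu'$ have the same support $\Omega$. Moreover, $\mu'-\nu'=\sum_rc_r\rho_r$, where the $c_r$ are rational and the $\rho_r$ are relations with all symbols in $\Omega$.

On the segment from $\nu'$ to $\mu'$, the weights of the symbols in $\Omega$ are bounded away from zero. Starting from $\nu'$, add the terms $c_r\rho_r/T$ one at a time, and repeat this $T$ times. All intermediate sums lie within $O(1/T)$ of the segment, so for large $T$ every addition preserves attainability. Thus $\mu'$ is attainable, and so is $\mu$.
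\end{proof}

\section{Cyclotomic lattices}
\label{sect:lattices}

We now construct the sets $V$ and $\Gamma_0$ to which Theorem \ref{thm:fourier} will be applied. For the standard facts on local fields, Hilbert symbols and quadratic forms used here, see \cite{OMeara}. The symbols $\ZZ_p$ and $\QQ_p$ denote the $p$-adic integers and numbers.

Let $m>1$ be odd and squarefree, let $H$ be a subgroup of $(\ZZ/m\ZZ)^*$ containing $-1$, and let $\chi:H\to\{\pm1\}$ be a homomorphism with $\chi(-1)=-1$. We assume that
\begin{equation}
\label{eq:primitive}
\mbox{for each prime $p\mid m$ there is $h\in H$ with $h\equiv1$ (mod $m/p$) and $\chi(h)=-1$.}
\end{equation}
We consider two cases, each with an associated dimension $s$.
\begin{description}
\item[Case I.] $H=\langle-1,2\rangle$ and $\chi(2)=-1$. Here $s=3$.
\item[Case II.] $m$ is prime, $4\mid\ord_m(2)$ and $H=\{\pm1\}$. Here $s=2$.
\end{description}

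Let $\Lambda$ be the group of functions $f:\ZZ/m\ZZ\to\ZZ$ such that $f(hx)=\chi(h)f(x)$ for all $h\in H$. Let $\zeta=\zeta_m$, and for a unit $t$ let $\sigma_t$ be the automorphism $\zeta\mapsto\zeta^t$. By (\ref{eq:primitive}), every non-unit $t$ is fixed by some $h$ with $\chi(h)=-1$. Therefore
\begin{equation}
\label{eq:vanish}
f(t)=0\quad\mbox{and}\quad\sum_xf(x)\zeta^{tx}=0\qquad\mbox{for all $f\in\Lambda$ and all non-units $t$.}
\end{equation}
We identify $f$ with the number $\sum_xf(x)\zeta^x$. Since $m$ is squarefree, the primitive $m^{\rm th}$ roots of unity form a $\ZZ$-basis of $\ZZ[\zeta]$, and their sum is $\pm1$. So $\Lambda$ becomes the set of purely imaginary algebraic integers in the fixed field $E$ of $\ker\chi$. Also, $f$ is odd-valued on the units if and only if the corresponding number is $1$ modulo $2$.

Let $K$ be the fixed field of $H$, which is the real subfield of $E$. Let $\OO$ be its ring of integers and $N=[K:\QQ]$. Then $\Lambda$ is an $\OO$-module of rank one. Put $W=\Lambda\otimes\QQ$. The values of $f$ at coset representatives of $H$ serve as \emph{coordinates}, identifying $\Lambda^s$ with $\ZZ^{sN}$. The matrix $vv^T$ always refers to these coordinates, whereas $v\cdot v=v_1^2+\dots+v_s^2$ is computed in the field and lies in $K$. For $\alpha\in\QQ^*$ let
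$$\Sigma_\alpha=\{v\in W^s\mid v\cdot v=-\alpha^2\}=\alpha\Sigma_1.$$
We write $\Sigma_\alpha(\QQ_p)$ and $\Sigma_\alpha(\RR)$ for the solution sets of the same equation in $W^s\otimes\QQ_p$ and $W^s\otimes\RR$. Each is a product of quadrics over completions of $K$.

\begin{lemma}
\label{lem:two}
The set $\Sigma_1$ is non-empty. Moreover, there is a finite set $V=-V\subset\Lambda^s$, with $\ZZ$-span $L$, having the following properties.
\begin{enumerate}
\item[\rm(a)] In Case I, all coordinates of the vectors in $V$ are $\pm1$. In Case II, every $(a,b)\in V$ satisfies $|a(x)|+|b(x)|=1$ for all $x\ne0$.
\item[\rm(b)] $2\Lambda^s\subseteq L$, and $\sum_{v\in V}vv^T$ is a positive multiple of the identity matrix.
\item[\rm(c)] $L\otimes\ZZ_2$ is spanned over $\ZZ_2$ by a subset of $\Sigma_1(\QQ_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case I.} Since $\chi(2)=\chi(-1)$, the Frobenius automorphism $\sigma_2$ acts on $E$ as complex conjugation. So $E$ has $N$ primes above $2$, each with completion $\QQ_2(\sqrt{-3})$, on which conjugation acts non-trivially. By Theorem \ref{thm:FGS} and Lemma \ref{lem:cross}, $\Sigma_1\ne\emptyset$.

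Let $V$ consist of all vectors with coordinates $\pm1$. Then (a) and (b) hold, and $L=\ZZ v_0+2\Lambda^3$ for any $v_0\in V$. The completions identify $\Lambda^3\otimes\ZZ_2$ with $(\ZZ_2\sqrt{-3})^{3N}$. Consider the points all of whose $3N$ components are $\pm\sqrt{-3}/3$. They lie on $\Sigma_1(\QQ_2)$, and their differences span $2\Lambda^3\otimes\ZZ_2$. They are congruent to $v_0$ modulo $2$, because $\sqrt{-3}\equiv1\pmod2$. This proves (c).

\emph{Case II.} Here $\Lambda=\vartheta\OO$, where $\vartheta=\zeta-\zeta^{-1}$, and $m\equiv1\pmod4$. The set $\Sigma_1$ is non-empty if $-\vartheta^2$ is a sum of two squares in $K$. By the Hasse--Minkowski theorem, it suffices to check that the Hilbert symbol $(-1,-\vartheta^2)$ is trivial at every place. At real places, $-\vartheta^2$ is positive. At odd primes not above $m$, both entries are units. Above $m$, the element $-1$ is a square. Finally, a completion $K_\pp$ above $2$ is unramified of even degree $\ord_m(2)/2$. It thus contains a primitive cube root of unity $\varrho$, and $-1=\varrho^2+\varrho^4$ gives $(-1,-1)=1$. Also $(-1,\vartheta^2)=1$, since units are norms from the unramified extension $K_\pp(\vartheta)$.

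Fix $z\in\Sigma_1$. Write pairs $(a,b)$ as $a+b\iota$, where $\iota$ is a formal square root of $-1$. Multiplication by an element of $K[\iota]$ multiplies $v\cdot v$ by the norm of that element. For $\pp\mid2$, the polynomial $X^2-2X+2$ is Eisenstein over $K_\pp$, so $K_\pp[\iota]$ is a field with ring of integers $\OO_\pp[\iota]$ and prime element $1+\iota$. The norm of $z/\vartheta$ is a unit there. Hence $z$ generates $\Lambda^2\otimes\ZZ_2$ as a module over $\prod_{\pp\mid2}\OO_\pp[\iota]$.

In particular, $z_0=\alpha z=a+b\iota$ lies in $\Lambda^2$ for some odd integer $\alpha$. From $a^2+b^2=-\alpha^2$ we get $(a+b-1)^2\equiv0\pmod2$. Since $2$ is unramified in $\ZZ[\zeta]$, it follows that $a+b\equiv1\pmod2$. Thus exactly one of $a(x),b(x)$ is odd for each $x\ne0$. In coordinates $\Lambda^2=\ZZ[\iota]^N$, and we let $V$ be the set of vectors in $\{\pm1,\pm\iota\}^N$ that are congruent to $z_0$ or to $\iota z_0$ modulo $2$. So $V$ consists of all sign patterns on one half of the $2N$ integer coordinates, together with all sign patterns on the other half. This gives (a) and (b), and $L=\ZZ[\iota]z_0+2\Lambda^2$.

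For $\pp\mid2$ and $t\in\OO_\pp$, let $u$ have the component
$$\frac{1+(1+\iota)t}{1+(1-\iota)t}=1+\frac{2\iota t}{1+(1-\iota)t}$$
at $\pp$, and the component $1$ at the other primes above $2$. Then $u$ has norm $1$, so the points $z,\iota z,uz,\iota uz$ lie in $\Sigma_1(\QQ_2)\cap(L\otimes\ZZ_2)$. At $\pp$ we have $u-1\equiv2t$ modulo $2(1+\iota)$. By Nakayama's lemma, the elements $u-1$ generate $\prod_\pp2\OO_\pp[\iota]$ over $\ZZ_2[\iota]$. This proves (c).
\end{proof}

\begin{lemma}
\label{lem:odd}
For every odd prime $p$ there is a positive integer $\alpha$ such that $L\otimes\ZZ_p=\Lambda^s\otimes\ZZ_p$ is spanned over $\ZZ_p$ by a subset of $\Sigma_\alpha(\QQ_p)$.
\end{lemma}

\begin{proof}
Write $\Lambda\otimes\ZZ_p=\prod_{\pp\mid p}\vartheta_\pp\OO_\pp$. With $v=\vartheta_\pp w$, the equation at $\pp$ is $w\cdot w=c_\pp$, where $c_\pp=-\alpha^2/\vartheta_\pp^2$. In Case II with $p\ne m$, take $\alpha=1$. Then $c_\pp$ is a unit, and it is a sum of two squares in the residue field. In all other cases take for $\alpha$ a high power of $p$, so that $c_\pp\in\pp\OO_\pp$. The form $w\cdot w$ is then isotropic modulo $\pp$, since either $s=3$ or $p\equiv1\pmod4$. In each case the equation has a non-zero solution modulo $\pp$, and Hensel's lemma gives a solution in $\OO_\pp^s$ with a unit entry.

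The span of the integral solutions is invariant under the product of the orthogonal groups $O_s(\OO_\pp)$. It therefore suffices to show that the $\ZZ_p$-algebra spanned by this product is $\prod_\pp M_s(\OO_\pp)$. As $p$ is odd, sign changes and permutations at a single $\pp$ yield all matrix units in that factor. So the algebra is $\prod_\pp M_s(R_\pp)$, where $R_\pp$ is a $\ZZ_p$-subalgebra of $\OO_\pp$ containing the entries of all orthogonal matrices.

Let $t\in\OO_\pp$. If $1+t^2$ is a unit, then $(1-t^2)/(1+t^2)$ and $2t/(1+t^2)$ are such entries. Hence $R_\pp$ contains $(1+t^2)^{-1}$ and $t(1+t^2)^{-1}$. The inverse of a unit of $\OO_\pp$ is a polynomial in that unit over $\ZZ_p$, so $t\in R_\pp$. If $1+t^2$ is not a unit, then $1+(t\pm1)^2\equiv1\pm2t\pmod\pp$ is a unit for one choice of sign, and again $t\in R_\pp$.
\end{proof}

\begin{proposition}
\label{prop:data}
There is a finite set $\Gamma_0\subset\bigcup_\alpha\Sigma_\alpha$ such that $V$ and $\Gamma_0$ satisfy the hypotheses of Theorem \ref{thm:fourier} for every prime $\ell$.
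\end{proposition}

\begin{proof}
A non-singular quadric of positive dimension with a $K$-point is rational, by projection from that point, and so satisfies weak approximation. Hence $\Sigma_\alpha$ is dense in $\Sigma_\alpha(\RR)$ and in every $\Sigma_\alpha(\QQ_p)$.

Let $L'$ be the group generated by $L\cap\bigcup_\alpha\Sigma_\alpha$, and let $p$ be a prime. Approximate the local spanning points of Lemma \ref{lem:two}(c) or Lemma \ref{lem:odd} by points of $\Sigma_\alpha$, modulo $pL\otimes\ZZ_p$. After multiplication by an integer prime to $p$, these points lie in $L$. Thus $L'+pL=L$ for every $p$, and so $L'=L$. Choose a finite set $\Gamma_1\subset L\cap\bigcup_\alpha\Sigma_\alpha$ generating $L$.

By (\ref{eq:vanish}) and Parseval's identity, the sum of the squared coordinates of $f\in W$ is $m^{-1}\sum_t|\sigma_tf|^2$, where $t$ runs over coset representatives of $H$. Therefore $\Sigma_1(\RR)$ is a product of $N$ spheres of equal radius in mutually orthogonal $s$-dimensional subspaces of $\RR^{sN}$. The average of $vv^T$ over this product is a positive multiple of the identity matrix $I$.

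Let $\mathcal K$ be the convex cone generated by the matrices $\gamma\gamma^T$ with $\gamma\in\Sigma_1$, and let $U$ be its real span. By density, $U$ contains $vv^T$ for all $v\in\Sigma_1(\RR)$, and so $I\in U$. A non-zero linear functional on $U$ that is non-negative on $\mathcal K$ is non-negative on all these matrices $vv^T$, and positive on some of them. By continuity and averaging, it is positive at $I$. Hence $I$ is an interior point of $\mathcal K$ in $U$.

It follows that, for a small rational $\varepsilon>0$, the matrix $I-\varepsilon\sum_{\gamma\in\Gamma_1}\gamma\gamma^T$ is a non-negative combination of finitely many matrices $\gamma\gamma^T$ with $\gamma\in\Sigma_1$. All these matrices are rational, so the coefficients can be chosen rational. Scale the vectors with positive coefficients so that they lie in $L$, and add them to $\Gamma_1$. The resulting set $\Gamma_0$ generates $L$, and Lemma \ref{lem:two}(b) gives the required equality of second moments.
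\end{proof}

\section{Simple Cayley graphs}
\label{sect:simple}

\begin{proposition}
\label{prop:graphs}
For every prime $\ell$ there is $d$ such that the following group is not rigid: $Q_8\times C_m\times C_\ell^d$ in Case I, and $Q_8\times C_m\times C_2\times C_\ell^d$ in Case II.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:data} and Theorem \ref{thm:fourier}, there is a non-zero function $F:\FF_\ell^d\to V\cup\{0\}$, invariant under $\FF_\ell^*$, with the following property. Each $\widehat F(\eta)$, computed in coordinates, lies in $W^s$, and $-\widehat F(\eta)\cdot\widehat F(\eta)$ is the square of a rational number. We regard $F(y)$ as an $s$-tuple of functions on $\ZZ/m\ZZ$, and write the abelian factor $A$ additively.

In Case I, define $(f_i,f_j,f_k)(x,y)=F(y)(x)$. Let $\lambda(x,y)=\zeta^{tx}\omega^{\eta\cdot y}$ be a character of $A$. Then
$$(\lambda(f_i),\lambda(f_j),\lambda(f_k))=\sum_x\widehat F(\eta)(x)\,\zeta^{tx}.$$
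This is $\sigma_t(\widehat F(\eta))$ if $t$ is a unit, and it is zero otherwise, by (\ref{eq:vanish}).

In Case II, let $f_k=0$. For $F(y)=(a,b)$, define
$$(f_i,f_j)(\,\cdot\,,0,y)=(a+b,\ a-b),\qquad(f_i,f_j)(\,\cdot\,,1,y)=(a-b,\ -a-b).$$
Let $\lambda$ be given by $t$ and $\eta$ as before, together with a character of $C_2$, and let $\widehat F(\eta)=(a',b')$. If $t$ is not a unit, then $\lambda(f_i)=\lambda(f_j)=0$. Otherwise $(\lambda(f_i),\lambda(f_j))$ is $\sigma_t(2a',-2b')$ or $\sigma_t(2b',2a')$, according as the character of $C_2$ is principal or not.

In both cases the functions $f_q$ satisfy condition (iii) of Theorem \ref{thm:criterion}. They are odd functions on $A$, not all zero, and by Lemma \ref{lem:two}(a) their values are $0,\pm1$. The support of a non-zero $f_q$ is defined by the conditions that $x$ is a unit and $F(y)\ne0$. It is thus invariant under multiplication by integers prime to $|A|$, and so belongs to $\B(A)$.

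Put $B_{\pm1}=\emptyset$ and $B_{\pm q}=\{a\in A\mid f_q(a)=\pm1\}$. These sets define an inverse-closed subset $S$ of $Q_8\times A$. Its Cayley graph is integral by Theorem \ref{thm:criterion}, and $S\notin\B(Q_8\times A)$ by Observation \ref{obs:atoms}.
\end{proof}

\begin{lemma}
\label{lem:cases}
Suppose that $4\nmid n$ and that $n$ divides no number $4^t-2$ or $4^t+1$ with $t\ge1$. Then either $m\mid n$ for some $m$ as in Case I, or $2m\mid n$ for some $m$ as in Case II.
\end{lemma}

\begin{proof}
For an odd prime $p$, let $2^{e(p)}$ be the largest power of $2$ dividing $\ord_p(2)$. This number does not change if $p$ is replaced by one of its powers. If $e(p)=0$ for all odd $p\mid n$, then $n$ divides some $2(2^{2t-1}-1)$, which is excluded. If $e(p)=1$ for some $p\mid n$, then $-1$ is an odd power of $2$ modulo $p$, and Case I holds with $m=p$ and $\chi(2^r)=(-1)^r$.

We may thus assume that the value $1$ does not occur, and choose $p\mid n$ with $e(p)\ge2$ maximal. If $n$ is even, Case II holds with $m=p$. Let $n$ be odd. If all prime divisors of $n$ had the same value of $e$, then $t=\ord_n(2)/4$ would satisfy $4^t\equiv-1\pmod n$. So there is a prime $p'\mid n$ with $e(p')<e(p)$.

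Put $m=pp'$ and $r=\ord_m(2)$. The only involution in $\langle2\rangle$ is $2^{r/2}$, which is $-1$ modulo $p$ and $1$ modulo $p'$. Hence $H=\langle-1\rangle\times\langle2\rangle$, and we can define $\chi$ by $\chi(-1)=\chi(2)=-1$. It remains to verify (\ref{eq:primitive}). The element $-2^{r/2}$ is $1$ modulo $p$, and its $\chi$-value is $-1$ because $r/2$ is even. The number $r'=\ord_{p'}(2)$ is either odd or divisible by $4$. Accordingly, $2^{r'}$ or $-2^{r'/2}$ is $1$ modulo $p'$ and has $\chi$-value $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}(b)]
Let $m'$ be the squarefree divisor $m$ or $2m$ of $n$ given by Lemma \ref{lem:cases}. For each prime $\ell\mid n$, Proposition \ref{prop:graphs} gives $d_\ell$ such that $Q_8\times C_{m'}\times C_\ell^{d_\ell}$ is not rigid. An abelian group $A$ of exponent $n$ whose $\ell$-rank exceeds $d_\ell$ has a subgroup isomorphic to $C_{m'}\times C_\ell^{d_\ell}$. So if $Q_8\times A$ is rigid, then by Observation \ref{obs:atoms} the $\ell$-rank of $A$ is at most $d_\ell$ for every $\ell\mid n$. Only finitely many abelian groups of exponent $n$ satisfy these bounds.
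\end{proof}

\section{Some special cases}
\label{sect:special}

\subsection{The groups $Q_8\times C_p^d$}

For the family left open in \cite{DKMS}, Theorems \ref{thm:multi} and \ref{thm:simple} give three kinds of behaviour.

\begin{corollary}
Let $p$ be an odd prime and $G_d=Q_8\times C_p^d$, where $d\ge1$.
\begin{enumerate}
\item[\rm(a)] If $\ord_p(2)$ is odd, then every $G_d$ is strongly rigid.
\item[\rm(b)] If $\ord_p(2)\equiv0\pmod4$, then every $G_d$ is rigid, and none is strongly rigid.
\item[\rm(c)] If $\ord_p(2)\equiv2\pmod4$, then no $G_d$ is strongly rigid, and $G_d$ is not rigid once $d$ is large enough.
\end{enumerate}
\end{corollary}

By Euler's criterion, the primes congruent to $7$, $5$ and $3$ modulo $8$ fall under (a), (b) and (c), respectively.

Part (a) corrects a remark in the 2012 preprint of \cite{DKMS}, which sketches integral multigraphs outside $\C(Q_8\times C_7)$ built from primitive solutions of $x^2+y^2+z^2=7\alpha^2$. Reduction modulo $8$ shows that there are no such solutions, and by (a) there are no such multigraphs.

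\subsection{Simple Cayley graphs of $Q_8\times C_p\times C_2^d$}

The next result exhibits exceptional groups in Theorem \ref{thm:simple}(b). Its case $d=0$ is the theorem of \cite{DKMS} on $Q_8\times C_p$.

\begin{proposition}
If $p>3\cdot4^d$ is prime, then $Q_8\times C_p\times C_2^d$ is rigid.
\end{proposition}

\begin{proof}
Let $A=C_p\times C_2^d$, and let $S$ be a set whose Cayley graph is integral. Each $f_q$ is an odd function, so it vanishes on $C_2^d$ and is annihilated by every real character. Every character of $A$ is congruent to a real one modulo $1-\zeta_p$. Hence $1-\zeta_p$ divides every $\lambda(f_q)$, and (iii) gives $p\mid\alpha_\lambda$.

The numbers $\lambda(f_q)$ are purely imaginary, so $\alpha_\lambda^2=\sum_q|\lambda(f_q)|^2$. If some $f_q$ is non-zero, then $\alpha_\lambda^2\ge p^2$ for some non-real $\lambda$ and for all $p-1$ characters in its Galois orbit. Parseval's identity gives
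$$(p-1)p^2\le\sum_\lambda\alpha_\lambda^2=|A|\sum_q\sum_{a\in A}f_q(a)^2\le2^dp\cdot3\cdot2^d(p-1),$$
contrary to $p>3\cdot4^d$.
\end{proof}

If $\ord_p(2)$ is even, Theorem \ref{thm:simple}(b) with $n=2p$ shows that $Q_8\times C_p\times C_2^d$ is not rigid for large $d$. By the proposition, the least such $d$ is at least $\log_4(p/3)$. So neither the number of exceptions in Theorem \ref{thm:simple}(b) nor their rank can be bounded independently of $n$. Finding the exact thresholds remains open.

\end{document}
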